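\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\pair}[2]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle_{#2}}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1.} {\it #2}\par\nopagebreak\smallskip\noindent}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
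\numberwithin{equation}{section}

\title[Hydrodynamic limit of granular gases]{Global hydrodynamic limit of granular gases\\ with singular Povzner collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35Q20, 35Q70, 35D30, 76T25, 82C40}
\keywords{Granular gases, inelastic hard spheres, Povzner equation, hydrodynamic limit, monokinetic measures, divergence-free positive tensors}

\begin{abstract}
We prove a hydrodynamic limit for strongly inelastic hard spheres in dimensions two and three, valid for all times and all initial data of finite energy. We use the Povzner model, in which grains collide along their line of centres at a rate weighted by a function of their distance. The weight may be arbitrarily small, but it is not integrable at the origin. First, we show that conservation of mass and momentum, together with finite inelastic dissipation, forces a kinetic measure to be monokinetic, even though collisions damp only the normal velocity of approaching pairs. Second, we deduce that solutions of the kinetic equation converge, along a subsequence, to a weak solution of a pressureless gas system with an explicit nonlocal stress and no defect measure. The conclusion fails for integrable weights and for weights of vanishing range. Third, we obtain the same system directly from the stochastic particle dynamics, which proves that it has a global weak solution for every initial datum of finite energy.
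\end{abstract}

\maketitle

\section{Introduction}

A granular gas consists of grains which lose part of their kinetic energy in every collision \cite{V}. When collisions are very frequent, one expects the velocity distribution at each point to collapse to a Dirac mass, and the gas to obey pressureless hydrodynamics. Justifying this picture is a basic open problem of the theory, see the survey \cite{CHMR}. In dimension one it was solved by {\sc Jabin and Rey} \cite{JR}. Two new difficulties appear in higher dimensions. A collision damps only one component of the relative velocity, and streams of grains can avoid each other on fine scales.

We study the problem for the collision model of {\sc Povzner} \cite{P}, in which the distance between colliding grains is allowed to vary. Consider $N$ particles moving freely on the torus $\T^d=\R^d/\Z^d$. For two particles in the states $(x,v)$ and $(x',v')$, and for every $z\in\R^d\setminus\{0\}$ such that $x+z=x'$ in $\T^d$, put
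\[
\omega:=\frac{z}{|z|},\qquad w:=(v-v')\cdot\omega .
\]
Thus $w>0$ when the particles approach each other along $z$. Each ordered pair collides along each such $z$ according to the inelastic hard sphere rule
\begin{equation}\label{micro}
(v,v')\longmapsto(v-\beta w\omega,\ v'+\beta w\omega)\qquad\text{at the rate}\quad \frac{1}{2N}K_N(|z|)\,w_+ .
\end{equation}
The restitution coefficient $e\in[0,1)$ is fixed throughout, and
\[
\beta:=\frac{1+e}{2},\qquad \kappa:=\beta(1-\beta)=\frac{1-e^2}{4}>0 .
\]
The collision conserves momentum and decreases $|v|^2+|v'|^2$ by $2\kappa w^2$.

Sums over pairs appear constantly. For a probability measure $\mu$ on $\T^d\times\R^d$ we abbreviate
\begin{equation}\label{pair}
\pair{G}{\mu}:=\iint\ \sum_{z\neq0:\ x+z=x'}G\ \dd\mu(x,v)\dd\mu(x',v'),
\end{equation}
and inside the brackets all kernels are evaluated at $|z|$. The kinetic counterpart of \eqref{micro}, with a kernel $K_n$, is the dissipative Povzner equation
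\begin{equation}\label{meso}
\begin{cases}
\partial_t\mu+v\cdot\nabla_x\mu=Q_{K_n}(\mu),\\[2pt]
\displaystyle\int\phi\dd Q_{K_n}(\mu):=\pair{K_n\,w_+\,[\phi(x,v-\beta w\omega)-\phi(x,v)]}{\mu}.
\end{cases}
\end{equation}
We send the collision frequency to infinity by letting $K_n$ approach a singular kernel $K$.
\begin{description}
\item[(K1)] $K:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $K(s)\le\Lambda s^{-3}(1+s)^{-d-1}$.
\item[(K2)] $\int_0^1K(s)s^{d-1}\dd s=\infty$.
\item[(K3)] Each $K_n\ge0$ is a bounded Borel function obeying the upper bound in (K1) with a constant independent of $n$, and $K_n\to K$ locally uniformly on $(0,\infty)$.
\end{description}
These conditions are compatible when $d\le3$. A typical example is $K(s)=\delta s^{-\alpha}\exp(-s/\ell)$ with $d\le\alpha\le3$, where the strength $\delta$ and the screening length $\ell$ are as small as one wishes.

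We shall show that in this regime the gas always becomes monokinetic, and that both \eqref{meso} and \eqref{micro} converge to a closed macroscopic system. No smoothness or smallness is needed, the density may have vacuum and singular parts, and the time interval is arbitrary.

\subsection{Monokineticity from conservation laws}
Let $\{\mu_t\}_{t\in[0,T]}$ be a Borel family of probability measures on $\T^d\times\R^d$ with $\int_0^T\!\int|v|^2\dd\mu_t\dd t<\infty$. We identify it with the measure $\mu=\mu_t\otimes\dd t$ and disintegrate it as
\begin{equation}\label{disint}
\mu=\sigma_{t,x}(v)\otimes\rho_t(x)\otimes\dd t,\qquad \rho:=\rho_t\otimes\dd t,\qquad u(t,x):=\int v\dd\sigma_{t,x}(v).
\end{equation}

\medskip
\begin{mdframed}
The measure $\mu$ is called {\it monokinetic} when $\sigma_{t,x}=\delta_{u(t,x)}$ for $\rho$-a.e. $(t,x)$. It is called {\it conservative} when there is a finite measure $P$ on $(0,T)\times\T^d$, with values in symmetric positive semidefinite matrices, such that in the sense of distributions
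\[
\partial_t\rho+\Div(\rho u)=0,\qquad \partial_t(\rho u)+\Div\Big(\rho\int v\otimes v\dd\sigma_{t,x}+P\Big)=0 .
\]
\end{mdframed}

\medskip\noindent
The kinetic energy and its inelastic dissipation are
\[
E[\mu_t]:=\int|v|^2\dd\mu_t,\qquad D_K[\mu_t]:=\pair{K\,w_+^3}{\mu_t}.
\]
Our first result holds in every dimension and involves no kinetic equation.

\begin{theo}\label{main1}
Let $d\ge1$ and let $K\ge0$ be nonincreasing and satisfy {\rm(K2)}. If $\mu$ is conservative and
\begin{equation}\label{half}
\int_0^T\pair{K\,\big((v-u(t,x'))\cdot\omega\big)_+^3}{\mu_t}\dd t<\infty,
\end{equation}
then $\mu$ is monokinetic. By Jensen's inequality, \eqref{half} holds whenever $\int_0^TD_K[\mu_t]\dd t<\infty$.
\end{theo}

The principle that a finite pair integral with a non-integrable weight forces monokineticity is due to {\sc Jabin and Rey} \cite{JR} on the line, and to {\sc Fabisiak and Peszek} \cite{FP} in several dimensions. Both papers also replace $v'$ by its mean, as in \eqref{half}. The integral in \cite{FP} contains the full difference $|v-v'|$, so that away from the atoms of $\rho_t$ no equation is needed. This is no longer so for hard spheres.

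\begin{rem}
Let $d\ge2$, let $\rho_t$ be the uniform measure on $\{x_d=0\}$, and let $\sigma_{t,x}$ give mass $\frac12$ to each of the two unit normals of this hyperplane. Then $w=0$ unless $|z|\ge1$, so the dissipation is finite under (K1), although $\rho_t$ has no atoms and $\mu$ is not monokinetic. The conservation laws hold with $P=-\rho\int v\otimes v\dd\sigma_{t,x}$. Hence even the sign of $P$ is essential in Theorem \ref{main1}.
\end{rem}

The proof rests on the following observation. If the velocities at a point are spread in some direction, then the conservation laws force the density to be spread in that same direction, at every small scale. This produces enough head-on pairs to make \eqref{half} diverge.

\subsection{Hydrodynamic limit of the kinetic equation}
Inserting a monokinetic measure into the mass and momentum balance of \eqref{meso} gives
\begin{equation}\label{macro}
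\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\Div(\rho u\otimes u)=-\beta\rho(x)\displaystyle\int_{\R^d}K(|z|)\big((u(x)-u(x+z))\cdot\omega\big)_+^2\,\omega\,\rho(x+z)\dd z .
\end{cases}
\end{equation}
The right-hand side is understood as $-\Div S_K$, where $S_K$ is the collisional stress \eqref{stress}. Denote by $\rho^n_t$ and $m^n_t$ the projections on $\T^d$ of $\mu^n_t$ and $v\mu^n_t$. Concerning the initial data we assume only that
\begin{equation}\label{init}
\rho^n_0\rightharpoonup\rho_0,\qquad m^n_0\rightharpoonup u_0\rho_0,\qquad E[\mu^n_0]\to E_0<\infty .
\end{equation}
Every sequence of bounded energy has such a subsequence. In particular the data need not be close to monokinetic.

\begin{theo}\label{main2}
Let $d\le3$ and assume {\rm(K1)--(K3)}. Let $\mu^n$ be weak solutions of \eqref{meso} on $[0,T]$ (Definition \ref{defkin}) satisfying \eqref{init}. Then a subsequence of $\mu^n$ converges narrowly to a monokinetic measure, whose density and velocity form a weak solution of \eqref{macro} with data $(\rho_0,u_0,E_0)$ (Definition \ref{defmacro}). The convergence extends to continuous test functions of quadratic growth in $v$, and the densities and momenta converge narrowly at every time.
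\end{theo}

Within the class (K1), condition (K2) is necessary as well as sufficient. Moreover, it cannot be replaced by a large collision rate at a vanishing distance.

\begin{prop}\label{sharp}
Let $d\ge2$. In each of the following cases there are weak solutions of \eqref{meso} which satisfy \eqref{init} and converge to a measure that is not monokinetic.
\begin{enumerate}[label=(\Alph*)]
\item $0<e<1$, $K$ satisfies {\rm(K1)} but not {\rm(K2)}, and $K_n=\min\{K,n\}$.
\item The $K_n\ge0$ are arbitrary bounded kernels supported in $(0,\ell_n]$, with $\ell_n\to0$. In this case the initial data can be chosen to converge to a monokinetic measure of constant density.
\end{enumerate}
\end{prop}

\begin{rem}[Local collisions and the scope of the result]
Condition (K3) allows $K_n=\min\{K,n\}+L_n$, where $L_n$ has range $\ell_n\to0$ and represents the inelastic Boltzmann operator with Knudsen number $\epsilon_n\to0$. One may take $L_n=\epsilon_n^{-1}\ell_n^{-2}\mathbf 1_{(0,\ell_n]}$ with $\ell_n\le\epsilon_n$ if $d=2$, and $L_n(s)=s^{-3}$ on $[\ell_n\exp(-1/\epsilon_n),\ell_n]$ if $d=3$. These terms leave no trace in the limit. The kernel $K$ does leave a trace, so \eqref{macro} is not the classical pressureless Euler system. We do not settle the limit of the purely local Boltzmann equation for a fixed initial datum. Case (B) shows that for general sequences of data a theorem like ours is false without a nonlocal part. We also make no claim of uniqueness for \eqref{macro}.
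\end{rem}

Let us compare Theorem \ref{main2} with earlier work. For hard spheres in three dimensions, {\sc Alonso, Lods and Tristani} \cite{ALT} derived a Navier--Stokes--Fourier type system in a nearly elastic regime, close to the homogeneous cooling state. For the Povzner model, {\sc Lachowicz and Pulvirenti} \cite{LP} treated elastic collisions and smooth Euler flows, while {\sc Fornasier, Haskovec and Toscani} \cite{FHT} formally obtained fluid equations with nonlocal corrections for weak inelasticity. Multidimensional pressureless limits of kinetic equations with strong local alignment were proved by {\sc Kang and Vasseur} \cite{KV} and {\sc Figalli and Kang} \cite{FK}, for as long as the limit is smooth. We are not aware of a previous hydrodynamic limit for a hard sphere collision model in dimension $d\ge2$ with fixed $e<1$, large data and arbitrary times.

\subsection{From particles to hydrodynamics}
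The proof of Theorem \ref{main2} uses only the balance of mass, momentum and energy. The particle system satisfies these up to small martingales, so the kinetic level can be skipped. Let $\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{(x_i(t),v_i(t))}$.

\begin{theo}\label{main3}
Let $d\le3$, assume {\rm(K1)--(K3)} with $n=N$, and start \eqref{micro} from deterministic configurations satisfying \eqref{init}. Let $\mathcal S$ be the set of measures $\delta_{u(t,x)}\otimes\rho_t\otimes\dd t$ given by the weak solutions of \eqref{macro} with data $(\rho_0,u_0,E_0)$. Then $\mathcal S$ is not empty and
\[
\inf_{\mu\in\mathcal S}d_{BL}(\mu^N,\mu)\longrightarrow0\qquad\text{in probability.}
\]
In particular, for every $T>0$, every probability measure $\rho_0$ and every $u_0\in L^2(\rho_0)$, system \eqref{macro} has a weak solution on $[0,T]$ with $E_0=\int|u_0|^2\dd\rho_0$.
\end{theo}

No relation between $N$ and the truncation of the kernel is required. Limits of this kind were obtained for singular alignment models in \cite{FP} and by {\sc Choi, Fabisiak and Peszek} \cite{CFP}. There the velocities are bounded by a maximum principle, which hard spheres do not obey. From these two papers we take the H\"older estimate near the diagonal which confines a possible defect to the atoms of $\rho_t$, in the manner of \cite{Sch}. At the critical singularity both papers assume that there are no atoms. Our critical kernel $s^{-3}$ is the only power allowed in three dimensions, and we avoid this assumption by showing that atoms carry no stress (Corollary \ref{atoms}).

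Finally, when the kernel is small, the solutions stay close to the classical pressureless flow for as long as that flow exists.

\begin{prop}\label{classical}
Assume {\rm(K1)}. Let $U\in C^1([0,T]\times\T^d;\R^d)$ solve $\partial_tU+U\cdot\nabla U=0$, and let $\bar\rho_t$ be the image of $\rho_0$ under the flow of $U$. Every weak solution of \eqref{macro} with $u_0=U(0,\cdot)$ and $E_0=\int|u_0|^2\dd\rho_0$ satisfies
\[
\int|u-U|^2\dd\rho_t+d_{BL}(\rho_t,\bar\rho_t)^2\le C\Lambda\qquad\text{for a.e. }t,
\]
where $C$ depends only on $d$, $e$, $T$ and $\|\nabla U\|_\infty$.
\end{prop}

Section \ref{sec:prelim} contains the balance laws and the definitions of weak solutions. Theorem \ref{main1} is proved in Section \ref{sec:mono}. Section \ref{sec:compact} deals with compactness, and in Section \ref{sec:limit} we identify the limit and prove Theorems \ref{main2} and \ref{main3}. The proofs of Propositions \ref{sharp} and \ref{classical} are in the appendix.

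\subsection*{Notation}
We write $\rightharpoonup$ for narrow convergence, that is, convergence against bounded continuous functions. On finite nonnegative measures it is metrised by $d_{BL}(\mu,\nu)=\sup|\int\phi\dd(\mu-\nu)|$, the supremum being over $1$-Lipschitz functions with $|\phi|\le1$. The total variation norm is $\|\cdot\|_{TV}$. Inequalities between symmetric matrices, or matrix-valued measures, are meant in the sense of quadratic forms. For a measure $\pi$ on $[0,T]\times(\T^d\times\R^d)^2$, the symbol $\pair{G}{\pi}$ is defined as in \eqref{pair}, with integration against $\pi$. We enlarge $\Lambda$, if necessary, so that the bound in (K1) holds for all $K_n$. Constants $c$ and $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{The collisional stress}
Let $H\ge0$ be a Borel kernel obeying the upper bound in (K1), and let $\mu$ be a probability measure on $\T^d\times\R^d$ of finite energy. Define the matrix-valued measure $S_H[\mu]$ on $\T^d$ by
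\begin{equation}\label{stress}
\int\Phi:\dd S_H[\mu]:=\frac\beta2\,\pair{H\,|z|\,w_+^2\ \omega\otimes\omega:{\textstyle\int_0^1}\Phi(x+\tau z)\dd\tau}{\mu}.
\end{equation}
It is linear in $H$ and positive semidefinite. Spreading the exchanged momentum over the segment between two particles goes back to \cite{IK}. The positivity of the resulting mass-momentum tensor for repulsive interactions was exploited by {\sc Serre} \cite{S1,S2}.

\begin{lem}\label{estimates}
There is a constant $C$, depending only on $d$, such that
\begin{enumerate}[label=(\roman*)]
\item $\|S_H[\mu]\|_{TV}\le\pair{H|z|w_+^2}{\mu}\le C\Lambda^{1/3}D_H[\mu]^{2/3}$;
\item if $H\ge h>0$ on $[\frac12\sqrt d,\frac32\sqrt d]$, then $\int|v|^3\dd\mu\le C\big(h^{-1}D_H[\mu]+E[\mu]^{3/2}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of $(1+|z|)^{-d-1}$ over a translate of $\Z^d$ is bounded independently of the translate. Hence $\pair{H|z|^3}{\mu}\le C\Lambda$, and (i) follows from H\"older's inequality.

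For (ii), fix $x,x'$ and $v\neq v'$, and let $y=(v-v')/|v-v'|$. There is $z$ with $x+z=x'$ and $|z-\sqrt d\,y|\le\frac12\sqrt d$. Then $\frac12\sqrt d\le z\cdot y\le|z|\le\frac32\sqrt d$, so $w\ge\frac13|v-v'|$. Therefore $\iint|v-v'|^3\dd\mu\dd\mu\le27h^{-1}D_H[\mu]$. By Jensen's inequality the left-hand side dominates $\int|v-\bar v|^3\dd\mu$, where $\bar v=\int v\dd\mu$ satisfies $|\bar v|^2\le E[\mu]$.
\end{proof}

Exchanging the two particles reverses $z$ and preserves $w$. Consequently, for bounded $H$ and $\xi\in C^1(\T^d;\R^d)$,
\begin{equation}\label{symm}
\int v\cdot\xi(x)\dd Q_H(\mu)=\frac\beta2\pair{H\,w_+^2\,\omega\cdot(\xi(x+z)-\xi(x))}{\mu}=\int\nabla\xi:\dd S_H[\mu].
\end{equation}
Given a family $\mu^n$ and a kernel $K_n$, we measure the error in the momentum balance by
\begin{equation}\label{remainder}
R_n[\xi](t):=\int\xi\cdot\dd(m^n_t-m^n_0)-\int_0^t\Big(\int\nabla\xi:v\otimes v\dd\mu^n_s+\int\nabla\xi:\dd S_{K_n}[\mu^n_s]\Big)\dd s .
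\end{equation}
We also need the truncated dissipation $D^k_H[\mu]:=\pair{H\,w_+\min\{w_+,k\}^2}{\mu}$, where $k\in\N$.

\subsection{The particle system}
The energy of \eqref{micro} does not increase, so for fixed $N$ the speeds stay bounded. By (K3) the total jump rate is then bounded, and the process is defined for all times.

\begin{lem}\label{martingales}
Suppose that $\sup_NE[\mu^N_0]<\infty$. Then $\sup_N\mathbb E\int_0^TD_{K_N}[\mu^N_t]\dd t<\infty$. Moreover, for each $\xi\in C^1(\T^d;\R^d)$ and $k\in\N$, the random variables
\begin{equation}\label{errors}
\sup_{t\le T}|R_N[\xi](t)|\qquad\text{and}\qquad\sup_{t\le T}\Big(E[\mu^N_t]+\kappa\int_0^tD^k_{K_N}[\mu^N_s]\dd s-E[\mu^N_0]\Big)_+
\end{equation}
tend to zero in mean square as $N\to\infty$.
\end{lem}

\begin{proof}
Suppose that a quantity jumps by $G/N$ at each collision, where $G$ is a bounded function of the colliding pair and of $z$. By \eqref{micro}, the sum of its jumps has the compensator $\frac12\int_0^t\pair{K_Nw_+G}{\mu^N_s}\dd s$. The compensated sum is a martingale, whose variance at time $T$ equals
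\begin{equation}\label{variance}
\frac1{2N}\,\mathbb E\int_0^T\pair{K_N\,w_+G^2}{\mu^N_t}\dd t .
\end{equation}
The loss of energy corresponds to $G=2\kappa w^2$. Hence $\kappa\,\mathbb E\int_0^TD_{K_N}[\mu^N_t]\dd t\le E[\mu^N_0]$.

The jumps of $\int\xi\cdot\dd m^N_t$ correspond to $G=\beta w\,\omega\cdot(\xi(x')-\xi(x))$. By \eqref{symm} the associated martingale is $R_N[\xi]$. Since $G^2\le4\|\xi\|_\infty^2w^2$, the variance \eqref{variance} is $O(1/N)$.

Finally, let $J(t)$ be the sum of the jumps given by $G=2\kappa\min\{w_+,k\}^2$. Then $E[\mu^N_t]+J(t)\le E[\mu^N_0]$, and the compensator of $J$ is $\kappa\int_0^tD^k_{K_N}[\mu^N_s]\dd s$. Since $G^2\le k^2w^2$, the variance is again $O(1/N)$. Doob's inequality finishes the proof.
\end{proof}

\subsection{Kinetic and macroscopic weak solutions}

\begin{definition}[\textbf{Kinetic solution}]\label{defkin}
A narrowly continuous family $\{\mu_t\}_{t\in[0,T]}$ of probability measures is a weak solution of \eqref{meso} if, for all $t\in[0,T]$,
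\begin{enumerate}[label=(\roman*)]
\item $E[\mu_t]+\kappa\int_0^tD_{K_n}[\mu_s]\dd s\le E[\mu_0]<\infty$;
\item for every $\phi\in C^1(\T^d\times\R^d)$ with $\nabla_v\phi$ and $(1+|v|)^{-1}\nabla_x\phi$ bounded,
\[
\int\phi\dd(\mu_t-\mu_0)=\int_0^t\Big(\int v\cdot\nabla_x\phi\dd\mu_s+\int\phi\dd Q_{K_n}(\mu_s)\Big)\dd s .
\]
\end{enumerate}
\end{definition}

\begin{definition}[\textbf{Macroscopic solution}]\label{defmacro}
Let $\rho_t$ be a narrowly continuous family of probability measures on $\T^d$ starting from $\rho_0$, and let $u$ be a Borel vector field. Suppose that $u(t,\cdot)\rho_t$ agrees for a.e. $t$ with a narrowly continuous family $m_t$, with $m_0=u_0\rho_0$. Put $\mu_t=\delta_{u(t,x)}\otimes\rho_t$. The pair $(\rho,u)$ is a weak solution of \eqref{macro} with data $(\rho_0,u_0,E_0)$ if
\begin{enumerate}[label=(\roman*)]
\item $\int|u|^2\dd\rho_t+\kappa\int_0^tD_K[\mu_s]\dd s\le E_0$ for a.e. $t\in[0,T]$;
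\item for all $t\in[0,T]$, $\phi\in C^1(\T^d)$ and $\xi\in C^1(\T^d;\R^d)$,
\begin{align*}
\int\phi\dd(\rho_t-\rho_0)&=\int_0^t\!\!\int u\cdot\nabla\phi\dd\rho_s\dd s,\\
\int\xi\cdot\dd(m_t-m_0)&=\int_0^t\Big(\int\nabla\xi:u\otimes u\dd\rho_s+\int\nabla\xi:\dd S_K[\mu_s]\Big)\dd s .
\end{align*}
\end{enumerate}
\end{definition}

By (i) and Lemma \ref{estimates}, the total variations of all the fluxes in (ii) are integrable in time. Thus (ii) makes sense, and it extends in the usual way to $C^1$ test functions depending on time.

\section{Stress, density and monokineticity}\label{sec:mono}

Let $O=(0,T)\times\T^d$. In this section $\rho=\rho_t\otimes\dd t$ is a family of probability measures, $u\in L^2(\rho)$, and $\Pi\ge0$ is a finite symmetric matrix-valued measure on $O$, such that
\begin{equation}\label{balance}
\partial_t\rho+\Div(\rho u)=0,\qquad\partial_t(\rho u)+\Div(\rho u\otimes u+\Pi)=0\qquad\text{in }\mathcal D'(O).
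\end{equation}
Let $\Pi=A\rho+\Pi^s$ be the Lebesgue decomposition with respect to $\rho$, with $A\ge0$ Borel. Fix a smooth probability density $\eta$ supported in the unit ball of $\R^d$, and put $\eta_r=r^{-d}\eta(\cdot/r)$.

A measure is known to be infinitesimally invariant along vector fields whose divergence with respect to it is a measure. This underlies the tangent spaces of \cite{BBS,AM}, and is related to the results of \cite{A,DPR}. We need a version which holds on time slices and at all small scales, and we give a complete proof.

\begin{prop}\label{overlap}
There is $\epsilon_0\in(0,1)$, depending only on $d$ and $\eta$, with the following property. Let $F\subset O$ be a Borel set with $\rho(F)>0$, let $b:F\to\R^d$ be Borel, and let $u_*,b_*\in\R^d$. Suppose that
\[
b\in\ran A,\qquad|u-u_*|\le\epsilon_0,\qquad|b-b_*|\le\epsilon_0\qquad\rho\text{-a.e. on }F .
\]
Put $\nu_t=\mathbf 1_F(t,\cdot)\rho_t$ and $f_r(t,\cdot)=\nu_t*\eta_r$. Then for all sufficiently small $r>0$,
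\begin{equation}\label{overlapineq}
\int_0^T\!\!\int_{\T^d}\min\{f_r(t,x),f_r(t,x+rb_*)\}\dd x\dd t\ge\frac12\rho(F).
\end{equation}
\end{prop}

\begin{proof}
The hypotheses and the conclusion are invariant under the Galilean change of variables $x\mapsto x-tu_*$, $u\mapsto u-u_*$, so we assume that $u_*=0$. After removing a $\rho$-null set from $F$, the hypotheses hold everywhere on $F$ and $|\Pi^s|(F)=0$. Let $\nu=\mathbf 1_F\rho$. We extend all measures by zero to $\R\times\T^d$, and $\|\cdot\|_1$ denotes the norm of $L^1(\R\times\T^d)$. Fix a smooth probability density $\zeta$ supported in $(-1,1)$, put $\zeta_r=r^{-1}\zeta(\cdot/r)$, and define
\[
g_r:=\zeta_r*_tf_r=\nu*(\zeta_r\eta_r).
\]
In this proof $C$ depends only on $d$, $\eta$ and $\zeta$.

\step{1}{The measure $(0,b)\nu$ is close to a measure with finite divergence.}
We claim that for each $\delta>0$ there is an $\R^{1+d}$-valued measure $V$, compactly supported in $O$, such that
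\begin{equation}\label{Vapprox}
\|V-(0,b)\nu\|_{TV}\le\delta,\qquad\|\Div_{t,x}V\|_{TV}<\infty .
\end{equation}
By \eqref{balance}, the finite symmetric matrix-valued measure
\[
M:=(1,u)\otimes(1,u)\,\rho+\begin{pmatrix}0&0\\0&\Pi\end{pmatrix}
\]
has divergence-free rows. For $q\in C_c^\infty(O;\R^{1+d})$ we thus have $\Div_{t,x}(Mq)=M:\nabla_{t,x}q$, which is a finite measure. Such $q$ are dense in $L^1(|M|)$. It therefore suffices to approximate $(0,b)\nu$ by measures $Mq$ with $q$ bounded and Borel.

Let $A^+$ be the Moore--Penrose inverse of $A$, which is Borel, and let $F_k=F\cap\{|A^+b|\le k\}$. Put $y=\mathbf 1_{F_k}A^+b$ and $q=(-u\cdot y,\,y)$. Then $q$ is bounded, $(1,u)\cdot q=0$, and $Ay=\mathbf 1_{F_k}b$ because $b\in\ran A$. Hence $Mq=(0,b)\mathbf 1_{F_k}\rho$. This converges to $(0,b)\nu$ in total variation as $k\to\infty$, and the claim follows.

\step{2}{Translating $g_r$.}
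With $V$ as in \eqref{Vapprox},
\[
b_*\cdot\nabla_xg_r=(\Div_{t,x}V)*(\zeta_r\eta_r)+\Div_{t,x}\big[((0,b_*)\nu-V)*(\zeta_r\eta_r)\big],
\]
and $\|(0,b_*)\nu-V\|_{TV}\le\epsilon_0\rho(F)+\delta$. Consequently
\[
\|g_r(\cdot,\cdot+rb_*)-g_r\|_1\le r\|b_*\cdot\nabla_xg_r\|_1\le r\|\Div_{t,x}V\|_{TV}+C(\epsilon_0\rho(F)+\delta).
\]
Letting $r\to0$ and then $\delta\to0$, we get
\begin{equation}\label{transl}
\limsup_{r\to0}\|g_r(\cdot,\cdot+rb_*)-g_r\|_1\le C\epsilon_0\rho(F).
\end{equation}

\step{3}{Removing the mollification in time.}
Choose $\chi\in C_c^\infty(O)$ with $\int|\chi-\mathbf 1_F|(1+|u|)\dd\rho\le\delta$, and let $h_r(t,\cdot)=(\chi\rho_t)*\eta_r$. Then $\|f_r-h_r\|_1\le\delta$. The continuity equation gives
\[
\partial_th_r=\big((\partial_t\chi+u\cdot\nabla\chi)\rho_t\big)*\eta_r-\Div\big((\chi u\rho_t)*\eta_r\big).
\]
Since $|u|\le\epsilon_0$ on $F$, we have $\int|\chi u|\dd\rho\le\epsilon_0\rho(F)+\delta$. It follows that
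\[
\|h_r-\zeta_r*_th_r\|_1\le r\|\partial_th_r\|_1\le r\int|\partial_t\chi+u\cdot\nabla\chi|\dd\rho+C(\epsilon_0\rho(F)+\delta).
\]
Letting $r\to0$ and then $\delta\to0$ yields $\limsup_{r\to0}\|f_r-g_r\|_1\le C\epsilon_0\rho(F)$. Hence \eqref{transl} also holds for $f_r$, with a larger constant $C$. Fix $\epsilon_0$ so that $C\epsilon_0\le\frac12$. The left-hand side of \eqref{overlapineq} equals $\rho(F)-\frac12\|f_r(\cdot,\cdot+rb_*)-f_r\|_1$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Theta(t,x)=\int(v-u)\otimes(v-u)\dd\sigma_{t,x}$. Since $\mu$ is conservative, \eqref{balance} holds with $\Pi=\Theta\rho+P$. As $P\ge0$, we have $A\ge\Theta\ge0$, and so
\begin{equation}\label{ranges}
\ran\Theta\subset\ran A\qquad\rho\text{-a.e.}
\end{equation}
Suppose that $\mu$ is not monokinetic.

\step{1}{Choosing a direction.}
The support of the image of $\mu$ under $(t,x,v)\mapsto(u(t,x),v)$ contains a point $(u_*,v_*)$ with $a:=|v_*-u_*|>0$. Let $\delta=\epsilon_0\min\{1,a/20\}$, and let $B$ be the open ball of radius $\delta$ about $v_*$. For some $p>0$ the set
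\[
F:=\{(t,x)\in O:\ |u(t,x)-u_*|<\delta,\ \ \sigma_{t,x}(B)\ge p\}
\]
has positive $\rho$-measure. On $F$ define
\[
b(t,x):=\frac{10}{a\,\sigma_{t,x}(B)}\int_B(v-u(t,x))\dd\sigma_{t,x}(v),\qquad b_*:=\frac{10}{a}(v_*-u_*).
\]
If $\Theta(t,x)y=0$, then $(v-u(t,x))\cdot y=0$ for $\sigma_{t,x}$-a.e. $v$, so $b(t,x)\cdot y=0$. Thus $b\in\ran\Theta$, and $b\in\ran A$ by \eqref{ranges}. Moreover $|b-b_*|\le20\delta/a\le\epsilon_0$. Proposition \ref{overlap} applies.

\step{2}{Counting head-on pairs.}
By \eqref{overlapineq} and the Cauchy--Schwarz inequality, for all small $r$,
\[
\int_0^T\!\!\int_{\T^d}f_r(t,y)f_r(t,y+rb_*)\dd y\dd t\ge\frac{\rho(F)^2}{4T}.
\]
The inner integral equals
\[
\iint\sum_{z:\ x+z=x'}\Big(\int_{\R^d}\eta_r(y)\,\eta_r(y+rb_*-z)\dd y\Big)\dd\nu_t(x)\dd\nu_t(x').
\]
The expression in parentheses is at most $\|\eta\|_\infty r^{-d}$, and it vanishes unless $z$ belongs to the ball $W_r:=\{|z-rb_*|\le2r\}$. Therefore, with $c>0$ independent of $r$,
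\begin{equation}\label{count}
\int_0^T\!\!\iint\sum_{z:\ x+z=x'}\mathbf 1_{W_r}(z)\dd\nu_t(x)\dd\nu_t(x')\dd t\ge c\,r^d .
\end{equation}

\step{3}{Summing over the scales.}
Recall that $|b_*|=10$. For $z\in W_r$ we have $8r\le z\cdot b_*/10\le|z|\le12r$, and hence $\omega\cdot(v_*-u_*)\ge\frac23a$. If in addition $v\in B$ and $(t,x')\in F$, then
\[
(v-u(t,x'))\cdot\omega\ge\tfrac23a-2\delta\ge\tfrac13a .
\]
By \eqref{count}, the terms with $z\in W_r$ contribute at least $c\,p\,(a/3)^3K(12r)\,r^d$ to the integral \eqref{half}. For $r=2^{-j}$ the balls $W_r$ are pairwise disjoint, so \eqref{half} implies $\sum_{j\ge0}K(12\cdot2^{-j})2^{-jd}<\infty$. But $K$ is nonincreasing, so $\int_{12r}^{24r}K(s)s^{d-1}\dd s\le24^dK(12r)r^d$. This contradicts (K2).
\end{proof}

We record a second consequence of Proposition \ref{overlap}, which concerns the set of atoms
\begin{equation}\label{Zdef}
Z:=\{(t,x)\in O:\ \rho_t(\{x\})>0\}.
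\end{equation}
This set is Borel, since $\rho_t(\{x\})=\inf_k\int(1-k\dist(x,x'))_+\dd\rho_t(x')$.

\begin{cor}[Atoms carry no stress]\label{atoms}
If \eqref{balance} holds, then $A=0$ $\rho$-a.e. on $Z$.
\end{cor}

\begin{proof}
Suppose not. On $Z\cap\{A\ne0\}$ let $b$ be the first nonzero column of $A$, rescaled to length $4$. Splitting the range of $(u,b)$ into countably many small pieces, we find $F\subset Z$ satisfying the hypotheses of Proposition \ref{overlap} with $|b_*|\ge3$.

Fix $t$ and $\delta>0$. The measure $\nu_t$ is purely atomic, so it is the sum of a finitely supported measure $\nu'$ and a nonnegative measure of mass at most $\delta$. Since $|b_*|>2$, the supports of $\nu'*\eta_r$ and of its translate by $rb_*$ are disjoint for small $r$. The inner integral in \eqref{overlapineq} is then at most $2\delta$. Thus it tends to zero for every $t$, and it is bounded by $1$. Dominated convergence now contradicts \eqref{overlapineq}.
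\end{proof}

\section{Compactness of approximate solutions}\label{sec:compact}

From now on we assume (K1)--(K3). The next definition covers the kinetic equation and the particle system at once.

\begin{definition}[\textbf{Approximate solutions}]\label{defapprox}
Borel families $\{\mu^n_t\}_{t\in[0,T]}$ of probability measures form a sequence of approximate solutions if they satisfy \eqref{init} and the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item $E[\mu^n_t]\le E[\mu^n_0]$ for all $t$, and $\sup_n\int_0^TD_{K_n}[\mu^n_t]\dd t<\infty$.
\item $\int\phi\dd(\rho^n_t-\rho^n_0)=\int_0^t\!\int\nabla\phi\cdot\dd m^n_s\dd s$ for all $t$ and all $\phi\in C^1(\T^d)$.
\item $R_n[\xi]\to0$ uniformly on $[0,T]$ for every $\xi\in C^1(\T^d;\R^d)$.
\item $\limsup_n\big(E[\mu^n_t]+\kappa\int_0^tD^k_{K_n}[\mu^n_s]\dd s\big)\le E_0$ for all $t$ and all $k\in\N$.
\end{enumerate}
\end{definition}

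These conditions say nothing about the time regularity of $\mu^n_t$ beyond its mass and momentum. We therefore cannot pass to the limit in the products $\mu^n_t\otimes\mu^n_t$ directly. Item (iv) below is the partial information that remains, and it is the reason for the form of \eqref{half}.

\begin{prop}\label{compact}
Every sequence of approximate solutions has a subsequence with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There are narrowly continuous families $\rho_t$ and $m_t$ such that $\int h\dd\rho^n_t\to\int h\dd\rho_t$ and $\int h\dd m^n_t\to\int h\dd m_t$, uniformly in $t$, for every $h\in C(\T^d)$.
\item The measures $\mu^n$ and $\pi^n:=\mu^n_t\otimes\mu^n_t\otimes\dd t$ converge to measures $\mu$ and $\pi$ against all continuous functions of at most quadratic growth in the velocities. The measure $\mu$ has the form \eqref{disint} with $\rho_t$ from (i), and $m_t=u(t,\cdot)\rho_t$ for a.e. $t$.
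\item $S_{K_n}[\mu^n_t]\otimes\dd t\rightharpoonup S\ge0$. The continuity equation of Definition \ref{defmacro} holds, and for all $t$ and $\xi\in C^1(\T^d;\R^d)$,
\begin{equation}\label{limmom}
\int\xi\cdot\dd(m_t-m_0)=\int_0^t\!\!\int\nabla\xi:v\otimes v\dd\mu_s\dd s+\int_{[0,t]\times\T^d}\nabla\xi:\dd S .
\end{equation}
In particular $\mu$ is conservative.
\item The $(t,x,v,x')$-marginal of $\pi$ is $\mu_t(x,v)\otimes\rho_t(x')\otimes\dd t$. Under $\pi$, the conditional mean of $v'$ given $(t,x,v,x')$ is $u(t,x')$.
\end{enumerate}
\end{prop}

\begin{proof}
By (A1), Lemma \ref{estimates}(i) and H\"older's inequality, for every interval $I\subset[0,T]$,
\begin{equation}\label{Sbound}
\int_I\|S_{K_n}[\mu^n_t]\|_{TV}\dd t\le C|I|^{1/3}.
\end{equation}
Hence, for $C^1$ test functions, $\int\phi\dd\rho^n_t$ and $\int\xi\cdot\dd m^n_t-R_n[\xi](t)$ are bounded in $C^{1/3}([0,T])$. Moreover $\|m^n_t\|_{TV}^2\le E[\mu^n_0]$. Item (i) follows from (A3), the Arzel\`a--Ascoli theorem and a diagonal argument over a countable dense set of test functions.

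Since $K>0$, Lemma \ref{estimates}(ii) applies to $K_n$ for large $n$ with a fixed $h$. Thus $\int|v|^3\dd\mu^n$ is bounded. This gives tightness and uniform integrability of $|v|^2$, and so the convergences in (ii). Testing with $\phi(t,x)$ and $v\cdot\xi(t,x)$ and comparing with (i) identifies the density and the momentum of $\mu$.

By \eqref{Sbound} the stresses converge along a subsequence, and their limit $S$ gives no mass to any time slice. We may therefore pass to the limit in (A2) and \eqref{remainder}, which proves (iii).

Finally, let $g(t,x,v)$ and $h(x')$ be bounded and continuous. The uniform convergence in (i) gives
\[
\int g\,h\,v'\dd\pi=\lim_n\int g(t,x,v)\Big(\int h\dd m^n_t\Big)\dd\mu^n=\int g(t,x,v)\Big(\int h(x')u(t,x')\dd\rho_t(x')\Big)\dd\mu .
\]
The same identity holds with $v'$ and $u$ replaced by $1$. Finite measures are determined by their integrals against the products $gh$, so (iv) follows.
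\end{proof}

\section{Passing to the hydrodynamic limit}\label{sec:limit}

We fix a sequence of approximate solutions which converges as in Proposition \ref{compact}.

\subsection{Monokineticity of the limit and the energy inequality}

\begin{prop}\label{limitmono}
The limit $\mu$ is monokinetic, $\pi=\mu_t\otimes\mu_t\otimes\dd t$, and item (i) of Definition \ref{defmacro} holds.
\end{prop}

\begin{proof}
Let $\chi:(0,\infty)\to[0,1]$ be continuous with compact support. The function $\sum_z\chi K\,w_+\min\{w_+,k\}^2$ is continuous and grows at most linearly in the velocities, and $K_n\to K$ uniformly on the support of $\chi$. The time marginal of $\pi$ is the Lebesgue measure. Hence (A4) gives, for every $t$,
\[
\limsup_nE[\mu^n_t]+\kappa\pair{\mathbf 1_{[0,t]}\,\chi K\,w_+\min\{w_+,k\}^2}{\pi}\le E_0,
\]
where the indicator acts on the time variable. Letting $\chi\uparrow1$ and $k\to\infty$, we obtain
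\begin{equation}\label{pienergy}
\limsup_nE[\mu^n_t]+\kappa\pair{\mathbf 1_{[0,t]}\,K\,w_+^3}{\pi}\le E_0 .
\end{equation}
For fixed $v$ and $z$, the function $v'\mapsto w_+^3$ is convex. By Proposition \ref{compact}(iv) and the conditional Jensen inequality, the integral in \eqref{half} is at most $\pair{Kw_+^3}{\pi}\le E_0/\kappa$. Since $\mu$ is conservative, Theorem \ref{main1} shows that it is monokinetic.

Both the $(t,x,v)$-marginal and the $(t,x',v')$-marginal of $\pi$ equal $\mu$. Thus $v=u(t,x)$ and $v'=u(t,x')$ hold $\pi$-a.e. The $(t,x,x')$-marginal of $\pi$ is $\rho_t\otimes\rho_t\otimes\dd t$, and so $\pi=\mu_t\otimes\mu_t\otimes\dd t$.

For continuous $\xi$ we have $2\int\xi\cdot\dd m^n_t-\int|\xi|^2\dd\rho^n_t\le E[\mu^n_t]$. Passing to the limit and taking the supremum over $\xi$ gives $\int|u|^2\dd\rho_t\le\liminf_nE[\mu^n_t]$ for a.e. $t$. Together with \eqref{pienergy}, this is the energy inequality.
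\end{proof}

\subsection{Identification of the stress}
It remains to show that collisions at vanishing distances produce no additional force.

\begin{prop}\label{limitstress}
We have $S=S_K[\mu_t]\otimes\dd t$. Consequently $(\rho,u)$ is a weak solution of \eqref{macro} with data $(\rho_0,u_0,E_0)$.
\end{prop}

\begin{proof}
For $0<\delta<\frac14$ let $\chi_\delta:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Put $Y:=S-S_K[\mu_t]\otimes\dd t$.

\step{1}{Distant collisions.}
Test $S_{\chi_\delta K_n}[\mu^n_t]\otimes\dd t$ with a continuous $\Phi(t,x)$. By \eqref{stress} the result is an integral against $\pi^n$. By (K1) and (K3), its integrand divided by $1+|v|^2+|v'|^2$ converges uniformly to the corresponding expression with $K$, which is bounded and continuous. Propositions \ref{compact}(ii) and \ref{limitmono} therefore give $S_{\chi_\delta K_n}[\mu^n_t]\otimes\dd t\rightharpoonup S_{\chi_\delta K}[\mu_t]\otimes\dd t$. Hence
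\[
Y^n_\delta:=S_{(1-\chi_\delta)K_n}[\mu^n_t]\otimes\dd t\ \rightharpoonup\ Y_\delta:=Y+S_{(1-\chi_\delta)K}[\mu_t]\otimes\dd t,
\]
and $Y_\delta\ge0$. The last summand is nonnegative. It tends to zero in total variation as $\delta\to0$, by Lemma \ref{estimates}(i) and dominated convergence. Thus $0\le Y\le Y_\delta$.

\step{2}{The defect lives on the atoms.}
Let $\psi\ge0$ be continuous on $[0,T]\times\T^d$, and let $\gamma_\delta$ be its modulus of continuity at distance $2\delta$. We use \eqref{stress}, H\"older's inequality, (A1) and $K_n|z|^3\le\Lambda$ to obtain
\begin{align*}
\int\psi\dd\tr Y^n_\delta&\le\pair{(1-\chi_\delta)K_n|z|\,w_+^2\,(\psi(t,x)+\gamma_\delta)}{\pi^n}\\
&\le C\Big(\int_0^T\!\!\iint\big(1-\chi_\delta(\dist(x,x'))\big)(\psi(t,x)+\gamma_\delta)^3\dd\rho^n_t(x)\dd\rho^n_t(x')\dd t\Big)^{1/3}.
\end{align*}
The last integrand is continuous. Letting $n\to\infty$ and then $\delta\to0$, we find
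\[
\int\psi\dd\tr Y\le C\Big(\int\psi^3\,\rho_t(\{x\})\dd\rho\Big)^{1/3}\le C\|\psi\|_{L^3(\mathbf 1_Z\rho)},
\]
with $Z$ as in \eqref{Zdef}. By duality, $\tr Y$ has a density with respect to $\mathbf 1_Z\rho$. Since $Y\ge0$, it follows that $Y=A_Y\rho$, where $A_Y\ge0$ vanishes outside $Z$.

\step{3}{The defect vanishes.}
As $\mu$ is monokinetic, \eqref{balance} holds with $\Pi=S$. Since $S\ge Y$, the density $A$ of $\Pi$ with respect to $\rho$ satisfies $A\ge A_Y\ge0$. By Corollary \ref{atoms}, $A=0$ $\rho$-a.e. on $Z$. Hence $Y=0$, and \eqref{limmom} becomes the momentum equation of Definition \ref{defmacro}. The remaining requirements were verified in Propositions \ref{compact} and \ref{limitmono}.
\end{proof}

\subsection{The kinetic limit and the particle limit}

\begin{proof}[Proof of Theorem \ref{main2}]
Item (i) of Definition \ref{defkin} implies (A1) and (A4). The test functions $\phi(x)$ and $v\cdot\xi(x)$ give (A2) and, by \eqref{symm}, $R_n[\xi]=0$. Thus the $\mu^n$ are approximate solutions, and the theorem follows from Propositions \ref{compact}, \ref{limitmono} and \ref{limitstress}.
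\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $X_N=\int_0^TD_{K_N}[\mu^N_t]\dd t$ and $d_N=\inf_{\mu\in\mathcal S}d_{BL}(\mu^N,\mu)$, with $d_N=\infty$ if $\mathcal S$ is empty. Take any subsequence. By Lemma \ref{martingales}, along a further subsequence and on an event of probability one, the quantities \eqref{errors} tend to zero for all $k\in\N$ and for all $\xi$ in a countable dense subset of $C^1(\T^d;\R^d)$.

Fix $\epsilon>0$ and $L>0$. We claim that on this event the inequalities $X_N\le L$ and $d_N>\epsilon$ hold simultaneously for only finitely many $N$. Otherwise, restrict to those $N$. Conditions (A1), (A2) and (A4) then hold. By Lemma \ref{estimates}(i) we have $\sup_t|R_N[\xi](t)|\le C\|\xi\|_{C^1}$, so (A3) extends from the dense subset to all $\xi$. By Propositions \ref{compact}, \ref{limitmono} and \ref{limitstress}, a subsequence converges to an element of $\mathcal S$, contrary to $d_N>\epsilon$.

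The claim and Markov's inequality give
\[
\limsup_N\mathbb P(d_N>\epsilon)\le\sup_N\mathbb P(X_N>L)\le C/L
\]
along the chosen subsequence. Since $L$ and the original subsequence were arbitrary, $d_N\to0$ in probability. In particular $\mathcal S$ is not empty.

For the last assertion, sample $x_i(0)$ independently from $\rho_0$ and put $v_i(0)=u_0(x_i(0))$. By the strong law of large numbers, almost every sample satisfies \eqref{init} with $E_0=\int|u_0|^2\dd\rho_0$. Apply the first part to one such sample.
\end{proof}

\appendix
\section{}

\subsection{Necessity of the singular kernel}

\begin{proof}[Proof of Proposition \ref{sharp}]
(A) We use the Cauchy theory of \cite{MMR} for the spatially homogeneous inelastic Boltzmann equation
\[
\frac{\dd}{\dd t}\int\phi\,g\dd v=\iint\!\!\int_{\mathbb S^{d-1}}w_+\,[\phi(v-\beta w\omega)-\phi(v)]\,g(t,v)\,g(t,v')\dd\omega\dd v\dd v' .
\]
For $d\ge2$, $0<e<1$ and a smooth compactly supported initial probability density, this equation has a global nonnegative solution $g\in C([0,\infty);L^1((1+|v|^2)\dd v))$. The solution conserves mass, its third moment is locally bounded in time, and it satisfies the energy identity, which is the case $\phi=|v|^2$.

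Let $c_n=\int_0^\infty K_n(s)s^{d-1}\dd s$. Polar coordinates in $z$ show that $\mu^n_t=g(c_nt,v)\dd x\dd v$ is a weak solution of \eqref{meso}. Since (K2) fails, $c_n$ converges to a finite number $c$. The limit $g(ct,v)\dd x\dd v\dd t$ is absolutely continuous, so it is not monokinetic.

(B) For large $n$ choose integers $k_n\to\infty$ with $4k_n\ell_n<1$. Let $a^+_n(x_2)$ and $a^-_n(x_2)$ be the indicators of the sets where $k_nx_2$ belongs to $[0,\frac14)+\Z$ and to $[\frac12,\frac34)+\Z$, respectively. Let $I=[0,\frac12)\subset\T^1$ and $\mathbf e=(1,0,\dots,0)$. Put
\[
\mu^n_t=4a^+_n(x_2)\mathbf 1_I(x_1-t)\dd x\otimes\delta_{\mathbf e}+4a^-_n(x_2)\mathbf 1_{\T^1\setminus I}(x_1+t)\dd x\otimes\delta_{-\mathbf e}.
\]
Grains with different velocities are at distance at least $1/(4k_n)>\ell_n$. There are no collisions, and $\mu^n$ solves \eqref{meso}. For every $t$,
\[
\mu^n_t\rightharpoonup\mathbf 1_I(x_1-t)\dd x\otimes\delta_{\mathbf e}+\mathbf 1_{\T^1\setminus I}(x_1+t)\dd x\otimes\delta_{-\mathbf e}.
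\]
At $t=0$ this measure is monokinetic with density $1$. For $0<t<\frac12$ the two streams overlap on a set of positive measure.
\end{proof}

\subsection{Comparison with classical pressureless flows}

\begin{proof}[Proof of Proposition \ref{classical}]
This is a standard relative energy argument. Put $\mathcal E(t)=\int|u-U|^2\dd\rho_t$. Test the momentum equation with $-2U$ and the continuity equation with $|U|^2$, and add the energy inequality. The initial terms cancel. Since $\partial_tU+u\cdot\nabla U=(u-U)\cdot\nabla U$, for a.e. $t$ we obtain
\[
\mathcal E(t)+\kappa\int_0^tD_K[\mu_s]\dd s\le-2\int_0^t\Big(\int\nabla U:(u-U)\otimes(u-U)\dd\rho_s+\int\nabla U:\dd S_K[\mu_s]\Big)\dd s .
\]
By Lemma \ref{estimates}(i) and Young's inequality,
\[
2\|\nabla U\|_\infty\|S_K[\mu_s]\|_{TV}\le\kappa D_K[\mu_s]+C\kappa^{-2}\|\nabla U\|_\infty^3\Lambda .
\]
Gronwall's lemma gives $\mathcal E(t)\le C\Lambda$.

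Next fix $t$ and $h\in C^1(\T^d)$ with $|\nabla h|\le1$. Let $\phi$ solve $\partial_s\phi+U\cdot\nabla\phi=0$ on $[0,t]$ with $\phi(t,\cdot)=h$. Then $|\nabla\phi|\le C$ and $\int\phi(0,\cdot)\dd\rho_0=\int h\dd\bar\rho_t$. The continuity equation yields
\[
\Big|\int h\dd(\rho_t-\bar\rho_t)\Big|=\Big|\int_0^t\!\!\int(u-U)\cdot\nabla\phi\dd\rho_s\dd s\Big|\le C\int_0^t\mathcal E(s)^{1/2}\dd s\le C\Lambda^{1/2}.
\]
By mollification the same bound holds for all $1$-Lipschitz $h$, which completes the proof.
\end{proof}

\end{document}
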